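\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Densely Stable and Robustly Shadowable\\ Homoclinic Classes Are Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of X. Wen and X. Wang, a $C^1$-structurally stable homoclinic
class is hyperbolic. We reach this conclusion under two weaker
hypotheses, for every diffeomorphism and in every dimension. It is
enough that the class be conjugate to its continuation for a dense set
of perturbations. It is also enough that all continuations be
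shadowable, with no conjugacy between them. For generic
diffeomorphisms we show that a homoclinic class is hyperbolic exactly
when its zeta function is rational. The $C^1$ topology is essential:
every surface carries a $C^2$-structurally stable homoclinic class
that is not hyperbolic.
\end{abstract}

\section{Introduction}

A central theme of differentiable dynamics is that a topological
feature which survives all small perturbations should come from a
uniform property of the derivative. The model for such statements is
the solution of the $C^1$ stability conjecture.

\medskip
{\bf Theorem} (Ma\~n\'e \cite{Man2}). {\it Every $C^1$-structurally
stable diffeomorphism has a hyperbolic chain recurrent set.}
\medskip

This paper concerns the same problem for a single homoclinic class.
Such a class need not be locally maximal, so a bifurcation created
near it may take place outside it and leave its topological type
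unchanged.

Throughout, $M$ is a closed Riemannian manifold and $\Diff(M)$ is the
space of its $C^1$ diffeomorphisms with the $C^1$ topology. Let $p$ be
a hyperbolic periodic saddle of $f$, and let $\Ind(p)$ be its stable
dimension. We write $q\sim p$ if $q$ is a hyperbolic periodic point
and the stable manifold of each of the two orbits meets the unstable
manifold of the other transversely. The {\it homoclinic class}
$H(p,f)$ is the closure of $\{q:q\sim p\}$. We only consider open sets
$\U\subset\Diff(M)$ on which $p$ has a hyperbolic continuation
$g\mapsto p_g$. Following \cite{Wen}, $H(p,f)$ is {\it structurally
stable} if $g|_{H(p_g,g)}$ is topologically conjugate to $f|_{H(p,f)}$
for all $g$ near $f$.

X. Wen \cite{Wen} proved that a structurally stable homoclinic class
has a dominated splitting. He also proved that it is hyperbolic if
$\Ind(p)$ is $1$ or $\dim M-1$, or if $f$ is far from homoclinic
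tangencies; see \cite{WW} for chain classes. X. Wang \cite{Wang}
removed these extra assumptions: every structurally stable homoclinic
class is hyperbolic. We ask how much of the stability is really
needed.

\begin{Definition}
The class $H(p,f)$ is {\rm densely stable} if $g|_{H(p_g,g)}$ is
topologically conjugate to $f|_{H(p,f)}$ for all $g$ in a dense subset
of some neighborhood of $f$. It is {\rm shadowable} if for every
$\varepsilon>0$ there is $\delta>0$ such that every bi-infinite
$\delta$-pseudo orbit in $H(p,f)$ is $\varepsilon$-shadowed by an
orbit of $f$ in $M$.
\end{Definition}

The shadowing orbit is not required to lie in the class. Let $N_n(g)$
be the number of fixed points of $g^n$ in $H(p_g,g)$. When these
numbers are finite, the {\it zeta function} of the class is the formal
series $\exp\sum_{n\ge1}N_n(g)z^n/n$.

Our first result extends \cite[Theorem 1.1]{Wen}. Each of its four
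hypotheses holds near a structurally stable class: (a) and (b) by
definition, (c) and (d) by Wang's theorem.

\begin{Theorem}\label{T1}
Let $\U$ be an open set satisfying one of the following conditions:
\begin{itemize}
\item[(a)] the classes $H(p_g,g)$, $g\in\U$, have fewer than
$2^{\aleph_0}$ topological conjugacy types;
\item[(b)] the sequence $(N_n(g))_{n\geq1}$ is the same for all $g$ in
a dense subset of $\U$;
\item[(c)] $H(p_g,g)$ is shadowable for every $g\in\U$;
\item[(d)] $g|_{H(p_g,g)}$ is expansive for every $g\in\U$.
\end{itemize}
Then the following hold for every $f\in\U$, with $p=p_f$.
\begin{enumerate}
\item There is a dominated splitting $T_{H(p,f)}M=E\oplus F$ with
$\dim E=\Ind(p)$.
\item There are $C>1$, $0<\lambda<1$ and $m\geq1$ such that, for every
$q\sim p$ of period $\pi(q)$ and for $k=[\pi(q)/m]$,
$$\prod_{i=0}^{k-1}\|Df^m|_{E(f^{im}q)}\|<C\lambda^k,\qquad
\prod_{i=0}^{k-1}\|Df^{-m}|_{F(f^{-im}q)}\|<C\lambda^k.$$
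\end{enumerate}
Moreover, $H(p_g,g)$ is hyperbolic for $g$ in an open and dense subset
of $\U$.
\end{Theorem}

Here a continuous invariant splitting is {\it dominated} if, for some
$n\geq 1$, one has $\|Df^n|_{E(x)}\|\,\|Df^{-n}|_{F(f^nx)}\|<1$ at
every point. The next two theorems are our main results. They assume
nothing about genericity, local maximality, the index or tangencies.

\begin{Theorem}\label{T2}
Every densely stable homoclinic class $H(p,f)$ is hyperbolic.
Furthermore, for every $g$ near $f$ the class $H(p_g,g)$ is the
hyperbolic continuation of $H(p,f)$. In particular dense stability and
structural stability are equivalent.
\end{Theorem}

So stability needs to be tested only on a countable set of
perturbations, which may be taken smooth.

\begin{Theorem}\label{T3}
If $H(p_g,g)$ is shadowable for every $g$ near $f$, then $H(p,f)$ is
hyperbolic. More generally, if $\U$ satisfies one of {\rm(a)--(d)} and
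$f\in\U$, then $H(p,f)$ is hyperbolic if and only if it is shadowable.
\end{Theorem}

For chain classes, the first sentence of Theorem \ref{T3} is due to
X. Wen, Gan and L. Wen \cite{WGW}, after Sakai \cite{Sak}. For a chain
class one can destroy shadowing by turning a weak periodic orbit into
an arc of periodic points. This does not work for a homoclinic class,
because the interior of the arc need not belong to it. We use instead
an infinite sequence of perturbations in the spirit of Denjoy's
example. Case (d) of Theorem \ref{T1} comes out of the same
construction. It is close to results of Sambarino and Vieitez
\cite{SV1,SV2} and of Gan and Yang \cite{GY}, and we claim no novelty
for it.

For generic diffeomorphisms, hyperbolicity can be read from the number
of periodic points of the class alone.

\begin{Theorem}\label{T4}
For $f$ in a residual subset of $\Diff(M)$, a homoclinic class of $f$
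is hyperbolic if and only if its zeta function is rational.
\end{Theorem}

Finally, Theorems \ref{T2} and \ref{T3}, and already the theorems of
Wen and Wang, fail in the $C^r$ topology for every $r\ge2$.

\begin{Theorem}\label{T5}
Every closed surface has a $C^\infty$ diffeomorphism $f$ with a
non-hyperbolic homoclinic class $H(p,f)$ such that $H(p_g,g)$ is
conjugate to the full $2$-shift for all $g$ that are $C^2$ close to
$f$.
\end{Theorem}

We have not been able to decide whether (a), (b) or (d) alone implies
hyperbolicity for {\it every} $f\in\U$. By the theorems above, an
exception would have to be non-shadowable and would lie in a closed
nowhere dense subset of $\U$.

\section{Weak periodic points in $H(p,f)$}

We say that $f$ satisfies (NW), for ``no weak periodic points'', if
there is $\chi>0$ such that, for all $g$ near $f$, no periodic point
$q\sim p_g$ has a Lyapunov exponent in $(-\chi,\chi)$. This section
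describes what happens when (NW) fails. We begin with the tools taken
from the literature.

\begin{Proposition}[Gourmelon \cite{Gou}]\label{Gou}
For each neighborhood $\U$ of $f$ there is $\varepsilon>0$ such that
the following holds for every $g$ sufficiently close to $f$. Let
$q\sim p_g$, $q\notin\Orb(p_g)$. Consider a path of
$\varepsilon$-perturbations of $Dg$ along $\Orb(q)$ that starts at
$Dg$ and along which the product over the period stays hyperbolic.
Then its endpoint is the derivative along $\Orb(q)$ of some $g'\in\U$
that agrees with $g$ on both orbits and for which $q\sim p_g$.
\end{Proposition}

Suppose that the stable eigenvalue of $q$ of largest modulus is real
and simple, and that no other eigenvalue has the same modulus. We then
call $q$ {\it simple}, and call the corresponding exponent its {\it
center exponent}. A simple point is {\it two-sided} if
$W^u(\Orb(p_g))$ meets both components of
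$W^s_{loc}(q)\setminus W^{ss}_{loc}(q)$ transversely. Both properties
persist under perturbation.

\begin{Proposition}[\cite{Wen}]\label{Wen}
\begin{enumerate}
\item If $f$ satisfies {\rm(NW)}, then items 1 and 2 of Theorem
\ref{T1} hold for $f$.
\item If $q\sim p_g$ and $q\notin\Orb(p_g)$, then an arbitrarily small
perturbation of $g$ has a simple point, related to the continuation of
$p$, whose center exponent is arbitrarily close to the largest
negative exponent of $q$.
\item For each neighborhood $\U$ of $f$ there is $\chi>0$ such that
the following holds for every $g$ sufficiently close to $f$. Let
$q\sim p_g$ be two-sided, of period $\pi$, with center exponent in
$(-\chi,0)$, and let $U$ be any neighborhood of $\Orb(q)$. Then there
is $g'\in\U$, equal to $g$ outside $U$, such that $U$ contains at
least $2\pi$ fixed points of $(g')^{2\pi}$ related to $p_{g'}$.
\end{enumerate}
\end{Proposition}

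Item 1 is the argument at the end of \cite[Section 2]{Wen}. By
Proposition \ref{Gou} and (NW), the periodic orbits related to $p$
stay hyperbolic under all small perturbations of the cocycle $Df$, so
the estimates of Liao and Ma\~n\'e \cite{Man1} apply. Item 2 is
\cite[Lemma 2.1]{Wen}, followed by an arbitrarily small change of
the derivative. Item 3 is \cite[Lemma 2.2]{Wen}, where it is credited
to Sambarino and Vieitez. Its perturbation is a cut-off homothety
whose size is controlled by the center exponent, so $\chi$ is uniform
in $g$.

We shall prove two propositions. Let $R_n(g)$ be the number of fixed
points of $g^n$ that are related to $p_g$. The function $R_n$ is lower
semicontinuous, and $R_n\le N_n$.

\begin{Proposition}\label{count}
If {\rm(NW)} fails at $f$, then for every neighborhood $\U$ of $f$
there are $n\geq1$ and a nonempty open set $\mathcal W\subset\U$ with
the following property. For each $g\in\mathcal W$ with
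$R_n(g)<\infty$ there is $g'\in\U$ with $R_n(g')>R_n(g)$.
\end{Proposition}

\begin{Proposition}\label{wild}
If {\rm(NW)} fails at $f$, then every neighborhood $\U$ of $f$
contains $2^{\aleph_0}$ diffeomorphisms $g$ whose classes $H(p_g,g)$
are pairwise non-conjugate, not shadowable and not expansive.
\end{Proposition}

For the rest of this section assume that (NW) fails at $f$. Both
statements are invariant under taking inverses, so we may assume that
the exponents tending to zero are negative. Fix $\U$, and a much
smaller neighborhood $\U'$ of $f$. The next lemma is a standard
preparation; compare \cite{BDP,ABCDW}.

\begin{Lemma}\label{loop}
There are a point $q$, coordinates $(s,t,u)$ centered at $q$ with
$t\in\mathbb R$, norms on the $s$- and $u$-spaces, and constants
$\pi\ge1$, $\sigma=\pm1$, $\nu<1$, with the following property. For
every small $\eta>0$ there are $g\in\U'$ and a box
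$N=\{|s|,|t|,|u|\le\rho\}$ such that:
\begin{enumerate}
\item $q\sim p_g$ has period $\pi$. The box $N$ is disjoint from
$\Orb(p_g)$ and from $g^j(N)$, $0<j<\pi$. On $N$,
$$g^\pi(s,t,u)=(As,\sigma\mu t,Bu),\qquad
\mu=1-\eta,\quad\|A\|<\mu,\quad\|B^{-1}\|\le\nu.$$
\item There are $y=(0,0,u_0)$ and $\ell\ge1$ such that
$g^j(y)\notin N$ for $0\le j<\ell$ and, near $y$,
$$g^\ell(s,t,u)=\big(s_0+A's,\ \psi(t),\ B'(u-u_0)\big),\qquad
\psi(t)=c+\beta t.$$
Here $A'$ and $B'$ are invertible, $\beta\neq0$ and $c>0$. The points
$(s_0,c,0)$ and $(0,0,B^{-1}u_0)$ lie in $\Int N$.
\item $W^u(\Orb(p_g))$ meets $\{u=0\}$ transversely at a point of
$\Int N$ whose backward iterates avoid $N$. Likewise
$W^s(\Orb(p_g))$ meets $\{s=t=0\}$ transversely at a point of
$\Int N$ whose forward iterates avoid $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Proposition \ref{Wen}(2), a diffeomorphism very close to $f$ has a
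simple point $q$, related to the continuation of $p$, with center
exponent very close to $0$. In the exponential chart at $q$ take
linear coordinates along $E^{ss}\oplus E^c\oplus E^u$, with adapted
norms. Multiply the derivative along $\Orb(q)$ by a scalar that
increases from $1$ until the center eigenvalue has modulus $1-\eta$.
Proposition \ref{Gou} realizes this inside $\U'$. The coordinates, the
norms and $\nu$ do not depend on $\eta$.

All the remaining perturbations are arbitrarily small. Linearize the
map near $\Orb(q)$ and choose a transverse homoclinic orbit of $q$.
Along this orbit define $E^{ss}\subset E^s$ by transporting the
coordinate subspaces from its forward tail. Define $E^u\subset E^{cu}$
in the same way from its backward tail. After a perturbation, the
orbit avoids $W^{ss}(\Orb(q))$ and $E^{ss}$ is transverse to $E^{cu}$.
The invariant splitting $E^{ss}\oplus(E^s\cap E^{cu})\oplus E^u$ then
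converges to the coordinate splitting along both tails. We change the
derivative at one remote point of each tail, so that the transition
between the tails preserves the coordinate splitting. One more
perturbation makes this transition affine.

Fix transverse heteroclinic orbits between $\Orb(p_g)$ and $\Orb(q)$
in both directions. Choose $N$ so small that these two orbits and the
homoclinic orbit meet it only along their tails, and so that they miss
$\partial N$. Let $y$ be the image under $g^\pi$ of the last point in
$N$ of the backward tail of the homoclinic orbit. Let $g^\ell(y)$ be
its next visit to $N$. Replacing $t$ by $-t$ if needed gives $c>0$.
\end{proof}

We now change the center dynamics. Take a slightly smaller box
$N_0\subset\Int N$ whose interior still contains $(s_0,c,0)$ and
$(0,0,B^{-1}u_0)$. Take a smooth function $\xi(s,u)\in[0,1]$ that
equals $1$ on $N_0$ and is supported in $\{|s|,|u|<\rho\}$. Fix
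$0<r<\rho$ with $r\|D\xi\|\le1$. Call an odd $C^1$ function $\varphi$
{\it admissible} if
$$\varphi(t)=\mu t\ \text{ for }|t|\ge r,\qquad
0<\varphi(t)<t\ \text{ for }t>0,\qquad |\varphi'-\mu|\le3\eta.$$
Put $g_\varphi=g\circ\Theta$, where $\Theta$ is the identity outside
$N$ and
$$\Theta(s,t,u)=\big(s,\ t+\xi(s,u)(\mu^{-1}\varphi(t)-t),\ u\big)
\quad\text{on }N.$$
The $C^1$ distance from $\Theta$ to the identity is $O(\eta)$, in
coordinates that are independent of $\eta$. We take $\eta$ so small
that $g_\varphi\in\U$ for all admissible $\varphi$, and that
$(1+2\eta)\nu<1$. On $N_0$ we have
\begin{equation}\label{local}
g_\varphi^\pi(s,t,u)=(As,\sigma\varphi(t),Bu).
\end{equation}
Write $H_\varphi=H(p_g,g_\varphi)$.

Let $\varphi_0$ be admissible. Choose a compact interval $D$, with $c$
in its interior, so short that the intervals $D_j=\varphi_0^j(D)$ are
pairwise disjoint. They decrease to $0$. We shall only use admissible
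$\varphi$ with $\varphi^j(D)=D_j$ for all $j\geq0$.

Let $Y=Y^s\times I\times Y^u$ be a product of small closed balls
centered at $y$. We choose it so that item 2 of Lemma \ref{loop} holds
throughout $Y$, $\psi(I)\subset D$, and both $g^\ell(Y)$ and
$\{(0,0)\}\times B^{-1}Y^u$ lie in $\Int N_0$. For even $n$ set
$\Phi_n=\varphi^n\circ\psi:I\to D_n$ and
\begin{equation}\label{return}
P_n(s,t,u)=\big(A^n(s_0+A's),\ \Phi_n(t),\ B^nB'(u-u_0)\big).
\end{equation}
If $z$ and $P_n(z)$ lie in $Y$, then $g_\varphi^{\ell+j\pi}(z)\in N_0$
for $0\le j<n$ and $g_\varphi^{\ell+n\pi}(z)=P_n(z)$. We say that $z$
{\it makes the return} $P_n$.

Fix $n_0$ so large that, for $n\geq n_0$, the following hold. The
first component of $P_n$ contracts $Y^s$ into its middle half. The
inverse of the third component contracts $Y^u$ into its middle half.
The interval $D_n$ lies in the middle half of $I$. Let $Y'$ be the
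product of the three middle halves. Between two successive returns an
orbit visits $Y$ at a point of $Y'$. Its visits to $N_0$ during a
return lie in a fixed compact set $N'\subset\Int N_0$.

\begin{Lemma}\label{inside}
The point $q$ belongs to $H_\varphi$. For any even
$n_1,\dots,n_j\ge n_0$, some point $(0,0,u)\in H_\varphi$ makes the
returns $P_{n_1},\dots,P_{n_j}$ in this order, with all $j+1$ of these
visits to $Y$ in $Y'$. For even $n\geq n_0+2$, the fixed points of
$P_n^2$ given by the smallest and the largest fixed point of
$\Phi_n^2$ belong to $H_\varphi$.
\end{Lemma}

\begin{proof}
The map $\Theta$ preserves $\{u=0\}$ and fixes $\{t=0\}$ pointwise.
So the transverse intersections in item 3 of Lemma \ref{loop} persist.
The forward $g_\varphi^\pi$-orbit of every point of $N\cap\{u=0\}$
still converges to $q$.

The point $q$ may no longer be hyperbolic, but the inclination lemma
follows directly from (\ref{local}). Indeed $\varphi^n\to0$ uniformly
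on $[-\rho,\rho]$, and
$\|(\varphi^n)'\|\,\|B^{-n}\|\le((1+2\eta)\nu)^n\to0$. Hence discs of
$W^u(\Orb(p_g))$ converge in the $C^1$ topology to
$N_0\cap\{s=t=0\}$, and discs of $W^s(\Orb(p_g))$ converge to
$N_0\cap\{u=0\}$. Every transverse intersection between iterates of
these two limit discs therefore lies in $H_\varphi$. This applies
to $q$.

Pull $u_0$ back by the third components of $P_{n_j},\dots,P_{n_1}$ to
obtain $u$. The point $(0,0,u)$ makes the prescribed returns and then
lands in $\{u=0\}$. The intersection is transverse by (\ref{return}),
so this point is in $H_\varphi$.

Finally, $\Phi_n^2$ is increasing with values in $D_n$, and $D_n$ lies
between $0$ and $\Phi_{n-2}(0)$. The iterates of these two points
under $\Phi_n^2$ converge to its smallest and its largest fixed point,
respectively. Apply the previous paragraph to long words
$(n,\dots,n)$ and $(n-2,n,\dots,n)$, and take visits to $Y$ of
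suitable parity near the middle of the word. Their $s$- and
$u$-coordinates converge by contraction. The limits are the two
required points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Take $\varphi(t)=\varphi_0(t)=\mu t$, so that $g_\varphi=g$. For large
even $j$, the affine map $P_j$ has a unique fixed point $q_j\in Y$,
and $q_j\sim q$. It is simple, because $\|A\|<\mu$. Its center
exponent is $\log|\mu^j\beta|/(\ell+j\pi)$, which is as close to $0$
as we wish if $\eta$ is small and $j$ is large.

By the last paragraph of the preceding proof, $W^u(\Orb(q))$ contains
discs parallel to the $u$-space that cross $W^s_{loc}(q_j)$ on both
sides of $W^{ss}_{loc}(q_j)$. So $q_j$ is two-sided, by the
inclination lemma. These properties persist on a neighborhood
$\mathcal W$ of $g$.

Let $n$ be twice the period of $q_j$, and let $g_1\in\mathcal W$
satisfy $R_n(g_1)<\infty$. Consider the periodic orbits counted by
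$R_n(g_1)$, other than the continuation of $\Orb(q_j)$. Join each of
them to $\Orb(p_{g_1})$ by transverse heteroclinic orbits in both
directions. Together with $\Orb(p_{g_1})$, all these orbits form a
compact set disjoint from the continuation of $\Orb(q_j)$. Apply
Proposition \ref{Wen}(3) with $\overline U$ disjoint from this set. At
most $n/2$ related points are lost and at least $n$ are created.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wild}]
{\it Step 1: the center maps.} Take an even smooth function
$\omega$ with values in $[0,1]$, equal to $1$ near $0$, supported in
$|t|<\min(r,\eta/2)$, and satisfying $|t\omega'(t)|\le1/2$. Put
$$\varphi_0(t)=\mu t+\omega(t)\Big(\frac{t}{1+|t|}-\mu t\Big).$$
This function is admissible, and $|\varphi_0'-\mu|\le2\eta$. For small
$t>0$ we have $\varphi_0^j(t)=t/(1+jt)$. So on $D$ the derivatives
$(\varphi_0^j)'$ are comparable to $j^{-2}$, and the functions
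$\log(\varphi_0^j)'$ are uniformly Lipschitz.

Let $h_j$, $j\geq0$, be increasing diffeomorphisms of $D$, each equal
to the identity near $\partial D$, with $h_j={\rm id}$ up to a large
index. Define
$$\varphi=\varphi_0^{j+1}\circ h_{j+1}\circ h_j^{-1}\circ
\varphi_0^{-j}\quad\text{on }D_j.$$
Put $\varphi=\varphi_0$ at the other points $t\geq0$, and extend
$\varphi$ as an odd function. Then
$$\Phi_n=\varphi_0^n\circ h_n\circ\psi.$$
Let $e_j=\sup|\log h_{j+1}'-\log h_j'|$. By the chain rule and the
uniform Lipschitz bound, $|\varphi'-\varphi_0'|=O(e_j)$ on $D_j$.
Hence $\varphi$ is $C^1$, also at $0$, and admissible, provided that
$\sup_j e_j$ is small and $e_j\to0$.

Fix a nontrivial compact interval $J\subset\Int D$. Put $m_k=2^k$ and
$J_k=\varphi_0^{m_k}(J)$. The length of $J_k$ is comparable to
$4^{-k}$, and $\psi(J_k)$ tends to $c$. Let $k_0$ be a large even
integer, and let $S$ be any infinite set of odd integers larger than
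$k_0$. Put $h_j={\rm id}$ for $j\le m_{k_0-1}$. For $k\ge k_0$ choose
$h_{m_k}$ so that
$$\begin{cases}
h_{m_k}(\psi(J_{k+2}))=J&\text{if $k$ is even},\\
h_{m_k}(\psi(J_k))=J&\text{if }k\in S,\\
h_{m_k}={\rm id}&\text{otherwise}.
\end{cases}$$
This can be done with $|\log h_{m_k}'|\le C_1k$, where $C_1\ge1$ does
not depend on $k$, $k_0$ or $S$. For $m_{k-1}<j<m_k$ put
$$h_j=\frac{h_{m_{k-1}}+e^{v_j}h_{m_k}}{1+e^{v_j}},$$
where the $v_j$ increase in equal steps from $-3C_1k$ to $3C_1k$.

As a function of $v_j$, the quantity $\log h_j'$ is $1$-Lipschitz. At
the two extreme values it is within $O(e^{-C_1k})$ of
$\log h'_{m_{k-1}}$ and of $\log h'_{m_k}$, respectively. Thus
$e_j=O(k2^{-k}+e^{-k})$ for $m_{k-1}\le j<m_k$. For $k_0$ large we
obtain an admissible $\varphi=\varphi_S$ for every $S$. It satisfies
\begin{equation}\label{branches}
\Phi_{m_k}(J_{k+2})=J_k\ \ (k\text{ even}),\qquad
\Phi_{m_k}(J_k)=J_k\ \ (k\in S),
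\end{equation}
and $\Phi_{m_k}$ is a contraction for the other $k\geq k_0$.

\medskip
{\it Step 2: $H_\varphi$ is not shadowable.} Let $K>k_0$ be even and
let $n=m_K-2$. By (\ref{branches}), the monotone map
$$\Psi=\Phi_{m_{k_0}}\circ\Phi_{m_{k_0+2}}\circ\cdots\circ
\Phi_{m_{K-2}}$$
sends $J_K$ onto $J_{k_0}$. Since $J_K$ lies between $0$ and
$\Phi_n(0)$,
\begin{equation}\label{apart}
|\Psi(\Phi_n(0))-\Psi(0)|\ge|J_{k_0}|.
\end{equation}
Take the orbit in $H_\varphi$ that Lemma \ref{inside} associates with
the word
$$(n,m_{K-2},m_{K-4},\dots,m_{k_0}).$$
Let $z_K$ be its visit to $N_0$ halfway through the first return. By
(\ref{local}), $z_K\to q$ as $K\to\infty$. So the backward orbit of
$q$, followed by the forward orbit of $z_K$, is a pseudo orbit in
$H_\varphi$ whose only jump tends to $0$.

Suppose that it is $\varepsilon$-shadowed by the orbit of some
$z\in M$. Here $\varepsilon$ is small compared with $|J_{k_0}|$ and
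with the distances from $Y'$ to $\partial Y$ and from $N'\cup\{q\}$ to
$\partial N_0$; it does not depend on $K$. The backward
$g_\varphi^\pi$-orbit of $z$ stays in $N_0$. By (\ref{local}), the
$s$- and $t$-coordinates of $z$ vanish. The forward orbit of $z$
visits $N_0$ and $Y$ at the same times as that of $z_K$, so
(\ref{local}) and (\ref{return}) apply to it. At the end of the word
its $t$-coordinate is $\Psi(0)$, while that of the pseudo orbit is
$\Psi(\Phi_n(0))$. This contradicts (\ref{apart}).

\medskip
{\it Step 3: $H_\varphi$ is not expansive.} Let $k\in S$ and $n=m_k$.
Both endpoints of $J_k$ are fixed by $\Phi_n^2$. So Lemma \ref{inside}
gives two distinct fixed points of $P_n^2$ in $H_\varphi$. Their
orbits have the same $s$- and $u$-coordinates. Their $t$-coordinates
differ by at most $|D_n|$ in $Y$, and by at most
$\min\{|D_j|,(1+2\eta)^j|\beta||D_n|\}$ after $j$ steps in $N_0$.
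These bounds tend to $0$ as $k\to\infty$, uniformly in $j$. Since $S$
is infinite, there is no expansivity constant.

\medskip
{\it Step 4: the number of conjugacy types.} Let $T$ be a
homeomorphism of a compact metric space $X$. Fix a countable base
$\mathcal B$ of $X$ that is closed under finite unions, and put
$\tau_k=\ell+m_k\pi$. For $V,W\in\mathcal B$, let $S(V,W)$ be the set
of odd $k>k_0$ for which at least two points $z\in X$ satisfy
$$T^{2\tau_k}z=z,\qquad T^{i\tau_k}z\in V,\qquad
T^{i\tau_k+\ell+j\pi}z\in W\qquad(i=0,1;\ 0\le j<m_k).$$
This gives countably many sets of integers.

Suppose that $(X,T)$ is conjugate to $H_{\varphi_S}$, and identify the
two systems. By compactness there are $V,W\in\mathcal B$ with
$X\cap Y'\subset V\subset Y$ and $X\cap N'\subset W\subset N_0$. For
this pair, the points $z$ above are exactly the fixed points of
$P_{m_k}^2$ that lie in $X$. There are at least two of them if
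$k\in S$, and at most one for the other odd $k$. So $S=S(V,W)$.

Each conjugacy type therefore arises from at most countably many sets
$S$. There are $2^{\aleph_0}$ choices of $S$, hence $2^{\aleph_0}$
types.
\end{proof}

\section{Homoclinic classes of generic diffeomorphisms}

In this section we treat condition (b), and prove Theorems \ref{T1}
and \ref{T4}. The dense set in (b) may miss any given residual set. We
get around this by squeezing $N_n$ between two semicontinuous
functions. We use the following known results.

\begin{Proposition}\label{generic}
There is a residual set $\mathcal R\subset\Diff(M)$ such that, for
every $g\in\mathcal R$, all periodic points are hyperbolic and every
saddle $p$ of $g$ has the following properties.
\begin{enumerate}
\item $H(p,g)$ is the chain recurrence class of $p$ {\rm\cite{BC}}.
\item Every periodic point of $H(p,g)$ of index $\Ind(p)$ is related
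to $p$ {\rm\cite{GW,ABCDW}}.
\item If $H(p,g)$ contains periodic points of different indices, then
the number of its periodic points of index $\Ind(p)$ and period $n$
has no exponential upper bound in $n$ {\rm\cite{BDF}}.
\item If the Lyapunov exponents of the points $q\sim p$ are bounded
away from $0$, then $H(p,g)$ is hyperbolic
{\rm\cite[Main Theorem]{Wang}}.
\end{enumerate}
\end{Proposition}

We also need Kaloshin's extension \cite{Kal} of the Artin--Mazur
theorem: for a dense set of $g\in\Diff(M)$, all periodic points are
hyperbolic and $\#{\rm Fix}(g^n)$ grows at most exponentially.

\begin{Proposition}\label{dense}
If $\U$ satisfies {\rm(b)}, with common sequence $(a_n)$, then
$R_n\le a_n$ on $\U$ and every $f\in\U$ satisfies {\rm(NW)}.
\end{Proposition}

\begin{proof}
On a dense subset of $\U$ we have $R_n\le N_n=a_n$. By lower
semicontinuity, $R_n\le a_n$ on all of $\U$. Take $g_0\in\U$ as in
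Kaloshin's theorem. For each $n$, the number $\#{\rm Fix}(g^n)$ is
constant near $g_0$. Hence $a_n\le\#{\rm Fix}(g_0^n)$, so the $a_n$
are finite and grow at most exponentially.

Let $g\in\U\cap\mathcal R$. By items 2 and 3 of Proposition
\ref{generic}, all periodic points of $H(p_g,g)$ have the index of
$p_g$ and are related to it. Let $C_n(g)$ be the number of fixed
points of $g^n$ in the chain class of $p_g$. Item 1 gives
$C_n(g)=R_n(g)$.

The function $C_n$ is upper semicontinuous at $g$. Indeed the fixed
points of $g^n$ are hyperbolic, and the chain class of $p_g$ varies
upper semicontinuously. Since $R_n\le N_n\le C_n$, the three functions
are constant and equal near $g$. By density their value is $a_n$.

Thus $R_n$ attains its upper bound $a_n$ at every point of the dense
set $\U\cap\mathcal R$. By Proposition \ref{count}, (NW) cannot fail
at any $f\in\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
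Every $f\in\U$ satisfies (NW). This follows from Proposition
\ref{wild} in cases (a), (c) and (d), and from Proposition \ref{dense}
in case (b). Proposition \ref{Wen}(1) gives items 1 and 2. For
$g\in\U\cap\mathcal R$, the chain class of $p_g$ is hyperbolic, by
items 1 and 4 of Proposition \ref{generic}. This is an open property
of $g$, and the chain class contains the homoclinic class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
A hyperbolic homoclinic class is a basic set, so its zeta function is
rational \cite{Mng}.

Conversely, by separability there are countably many continuations
$(\U_i,p_i)$ that account for all hyperbolic saddles of all
diffeomorphisms. Zeta functions have rational coefficients, so only
countably many of them are rational functions. For such a function
$\zeta$, let $Z_{i,\zeta}$ be the set of $g\in\U_i$ for which the
class of $p_i$ has zeta function $\zeta$. Remove from $\mathcal R$ the
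boundaries of all the closed sets $\overline{Z_{i,\zeta}}$. What
remains is residual. If $f$ belongs to it and to $Z_{i,\zeta}$, then
$Z_{i,\zeta}$ is dense in a neighborhood of $f$. So $f$ satisfies (NW)
by Proposition \ref{dense}, and the class is hyperbolic by Proposition
\ref{generic}(4).
\end{proof}

\section{The proof of Theorem \ref{T2} and Theorem \ref{T3}}

It remains to pass from generic diffeomorphisms to $f$ itself. The
next proposition is a version of \cite[Proposition 4.1]{Wen}, whose
method goes back to \cite{WGW}. We give the proof because our
shadowing orbits are neither periodic nor known to lie in the class.

\begin{Proposition}\label{shadow}
If $H=H(p,f)$ is shadowable and satisfies items 1 and 2 of Theorem
\ref{T1}, then $H$ is hyperbolic.
\end{Proposition}

\begin{proof}
Let $G$ be a high power of $f^m$ that fixes $\Orb(p)$ pointwise. The
splitting extends to the maximal invariant set $\Gamma$ of a closed
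neighborhood of $H$. On $\Gamma$ put
$$a(x)=\log\|DG|_{E(x)}\|,\qquad b(x)=\log\|DG^{-1}|_{F(Gx)}\|.$$
If the power is high enough, there is $\kappa>0$ with the following
properties: $a+b\le-\kappa$ on $H$; $a,b\le-\kappa$ on $\Orb(p)$; and
\begin{equation}\label{avg}
\begin{gathered}
\text{the averages of $a$ and of $b$ along the $G$-orbit of $q$}\\
\text{are at most $-\kappa$, for every $q\sim p$ of large period.}
\end{gathered}
\end{equation}

We use two standard facts. The first is the shadowing lemma of Liao
and Gan \cite{Gan}. Let $z,\dots,G^Lz$ be an orbit segment in $\Gamma$
along which $a+b\le-\kappa/3$ and such that
\begin{equation}\label{qh}
\sum_{i=0}^{k-1}a(G^iz)\le-\frac{\kappa k}6,\qquad
\sum_{i=L-k}^{L-1}b(G^iz)\le-\frac{\kappa k}6\qquad(1\le k\le L).
\end{equation}
If $d(z,G^Lz)$ is small enough, independently of $L$, then the segment
is shadowed as closely as we wish by a point $q$ with $G^Lq=q$. The
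second fact is that a periodic point $q=G^Lq$ of $\Gamma$ satisfying
(\ref{qh}) has stable and unstable manifolds of uniform size, tangent
to $E$ and $F$ \cite[Corollary 3.3]{PS}. In particular it is related
to $p$ if it is close enough to $\Orb(p)$.

Suppose that $E$ is not uniformly contracted. By compactness there is
$w\in H$ with $\sum_{i<n}a(G^iw)\ge0$ for all $n\geq1$. The class $H$
is the union of the homoclinic classes for $G$ of the points of
$\Orb(p)$. Let $H'$ be one of them that contains $w$, and let
$p'\in\Orb(p)$ be its base point. Fix a small $\varepsilon>0$, and let
$\delta$ be a corresponding shadowing constant for $G$ on $H$. Since
$H'$ is compact and $G$-transitive, there is $K$ such that any two of
its points are joined by a $\delta$-pseudo orbit in $H'$ of at most
$K$ steps.

Take $N$ very large, and define a $\delta$-pseudo orbit $(x_i)$ of $G$
as follows. Put $x_i=p'$ for $i\le N$. Go to $w$ in at most $K$ steps
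and then follow the orbit of $w$. Stop at the first $n\geq1$ with
$$\sum_{i=0}^{n-1}a(x_i)\ge-\kappa n/4.$$
Such an $n$ exists by the choice of $w$, and $n>N+K$ because $N$ is
large. By minimality, $\sum_{i=j}^{n-1}a(x_i)\ge-\kappa(n-j)/4$ for$0\le j<n$. Domination then gives
$$\sum_{i=j}^{n-1}b(x_i)\le-3\kappa(n-j)/4\qquad(0\le j<n).$$
Now return from $x_n$ to $p'$ in at most $K$ steps and stay there
forever. Put $L=n+K+K'$, where $K'$ is large in terms of $K$ and does
not depend on $N$. For $N$ large we obtain, for $1\le k\le L$,
$$\sum_{i=0}^{k-1}a(x_i)\le-\frac{\kappa k}5,\qquad
\sum_{i=L-k}^{L-1}b(x_i)\le-\frac{\kappa k}2,\qquad
\sum_{i=0}^{L-1}a(x_i)\ge-\frac{\kappa L}3.$$

Let $z$ be a point that $\varepsilon$-shadows $(x_i)$. If
$\varepsilon$ is small, then $z\in\Gamma$, the inequalities (\ref{qh})
hold, and $d(z,G^Lz)\le2\varepsilon$. The first fact gives a point
$q=G^Lq$ close to $p'$ that still satisfies (\ref{qh}) and whose
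$a$-average exceeds $-\kappa/2$. By the second fact, $q\sim p$. The
$G$-orbit of $q\ne p'$ stays near the hyperbolic fixed point $p'$ for
$N$ steps, so its period is at least $N$. This contradicts
(\ref{avg}).

Hence $E$ is uniformly contracted. The same argument for $f^{-1}$
shows that $F$ is uniformly expanded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under any of (a)--(d), a shadowable class is hyperbolic by Theorem
\ref{T1} and Proposition \ref{shadow}. Conversely, hyperbolic sets are
shadowable. The first assertion of the theorem is case (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\U$ be an open neighborhood of $f$, and let $\mathcal D$ be a
dense subset of $\U$ on which $H(p_g,g)$ is conjugate to $H(p,f)$.
Then $\U$ satisfies (b) with $a_n=N_n(f)$. By Theorem \ref{T1}, the
class is hyperbolic on an open and dense subset of $\U$, and this
subset meets $\mathcal D$. So $f|_{H(p,f)}$ is conjugate to the
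dynamics on a basic set. In a basic set, pseudo orbits are shadowed by
orbits of the set itself, and this property is invariant under
conjugacy. Thus $\Lambda=H(p,f)$ is shadowable, and it is hyperbolic
by Theorem \ref{T3}.

For $g$ near $f$, the continuation $\Lambda_g$ of the basic set
$\Lambda$ lies in $H(p_g,g)$. It contains exactly $a_n$ fixed points
of $g^n$, all of them related to $p_g$. By Proposition \ref{dense},
$R_n(g)\le a_n$. So every periodic point related to $p_g$ lies in
$\Lambda_g$, and $H(p_g,g)=\Lambda_g$.
\end{proof}

\section{The proof of Theorem \ref{T5}}

The example is a horseshoe with a neutral fixed point at its edge.
Bounded distortion rules out the construction of Section 2, and the
periodic points born from the neutral point, except for the outermost
one, stay outside the class.

Let $Q=[-2,2]^2$ and let $L$ be large. Consider the vertical strips
$$Q_0=Q\cap\{|x|\le 11/10\},\qquad Q_1=Q\cap\{|x-3/2|\le3/L\},$$
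and set
$$f(x,y)=\begin{cases}(x+x^3,\ y/10)&\text{on }Q_0,\\
(-L(x-3/2),\ 1-y/10)&\text{on }Q_1.\end{cases}$$
Extend $f$ to the surface as in Smale's horseshoe, so that $Q$ lies in
a trapping disc and orbits that leave $Q$ fall into the basin of a
sink. Let $p$ be the hyperbolic fixed point in $Q_1$.

Let $g$ be $C^2$ close to $f$, possibly $g=f$. Its maximal invariant
set $\Gamma_g$ in $Q$ lies in $Q_0\cup Q_1$ and contains $H(p_g,g)$.
The cone of vectors of slope at most $1$ is invariant, and it is
contracted. As for the usual horseshoe, the itinerary map
$\theta:\Gamma_g\to\{0,1\}^{\mathbb Z}$ is continuous and onto. The
points with a given past lie on one graph across $Q$ that is tangent
to this cone. The homoclinic points of $p_g$ are transverse, and they
are the points whose itinerary is eventually $1$ in both directions.
So $\theta$ maps $H(p_g,g)$ onto the full shift. We show that it is
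injective there.

The segment $Q_0\cap\{y=0\}$ is overflowing invariant and $2$-normally
contracted for $f$. By \cite{HPS}, it continues to a $C^2$ close curve
$W$ for $g$, with a nearly vertical strong stable fibration. Let $T$
be the dynamics on $W$ in the coordinate $x$, and put $v(x)=T(x)-x$.

\medskip
\noindent{\bf Claim.} There is $c>0$, independent of $L$, $g$ and $n$,
with the following property. If $z,\dots,g^{n-1}z\in Q_0$ and
$g^nz\in Q_1$, then $Dg^n(z)$ multiplies the horizontal component of
every vector in the cone by at least $c$.
\medskip

Let $w_j$ be the projection of $g^jz$ to $W$ along the fibration. The
distance from $g^jz$ to $w_j$ decays exponentially. So does the angle
between the iterated vector and the tangent line to $W$ at $w_j$.
Since $Dg$ is Lipschitz on $Q_0$, it suffices to bound $(T^n)'(w_0)$
from below.

The point $w_n$ is close to $3/2$, so $v(w_{n-1})$ is larger than an
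absolute positive constant. As $T$ is increasing, the $w_j$ increase,
and $\sum_jv(w_j)\le4$. By the mean value theorem,
$v(w_{j+1})/v(w_j)=T'(\zeta_j)$ for some $\zeta_j\in[w_j,w_{j+1}]$.
Since $\log T'$ is uniformly Lipschitz, $(T^n)'(w_0)$ is comparable to
$v(w_{n-1})/v(w_0)$. This ratio is bounded below, which proves the
claim.

Fix $L>4/c$, and then the $C^2$ neighborhood of $f$. Each block
$0^n1$, $n\ge0$, of an itinerary expands horizontal components in the
cone by a factor at least $2$. Two points with the same itinerary are
joined by an arc of a graph whose forward iterates all stay in
$Q_0\cup Q_1$. So the two points coincide if the future of the
itinerary contains infinitely many $1$'s.

In the remaining case we may assume, after iterating, that the future
is $0^\infty$. A point of $H(p_g,g)$ with this future is a limit of
homoclinic points whose futures begin with $0^n1$, where $n\to\infty$.
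Their projections to $W$ converge to the rightmost fixed point $q^+$
of $T$. So the point lies on the strong stable fiber of $q^+$. This
fiber meets the graph determined by the past only once.

Hence $\theta$ conjugates $g|_{H(p_g,g)}$ to the full $2$-shift. For
$g=f$, the point of the class with constant itinerary $0$ is the
origin. It has the eigenvalue $1$, so $H(p,f)$ is not hyperbolic.
\qed

\end{document}
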